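\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\newton}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Card}{\operatorname{Card}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\L{\mathbb{L}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\fS{\mathfrak{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
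\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rational plane curves with given Newton polygon]{Rational plane curves with given Newton polygon: support and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicities of a parametrization of a plane curve determine the convex hull of the exponents in its implicit equation. We determine the exponents themselves for the generic rational curve with Newton polygon $Q$, in any characteristic, when $Q$ is smooth or is a non-trivial multiple of a lattice polygon, and for all but finitely many $Q$ with given edge directions. They are the points of $Q$ in an explicit lattice. Exceptions to this description exist in every positive characteristic. We also prove that the variety of rational curves with given Newton polygon is rational over the prime field, in every characteristic. This answers a question of D'Andrea and Sombra.
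\end{abstract}

\maketitle

\section{Introduction}

Before computing the implicit equation of a parameterized curve, one would like to know which monomials it contains. Their convex hull, the Newton polygon, can be read off from the zeros and poles of the parametrization. In this text we pass from the convex hull to the set of monomials itself, over a field of arbitrary characteristic. We also show that the rational curves with a given Newton polygon always form a rational variety.

\medskip
Let $\K$ be an algebraically closed field of characteristic $p\ge0$ with prime field $\F$, and set $\T^2:=(\K^\times)^2$. A \emph{balanced family} is a family $B=(b_1,\dots,b_s)$ of non-zero vectors of $\Z^2$ with sum zero. It is \emph{non-degenerate} if it spans $\R^2$. Let $b_i^\perp$ be the rotation of $b_i$ by $-90$ degrees. Put end to end in counterclockwise order, the $b_i^\perp$ bound a convex lattice polygon $P(B)$, which we place in the first quadrant touching both axes.

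A non-constant map $\rho=(f,g):\P^1\dashrightarrow\T^2$ has \emph{type $B$} if $B$ is the family of its non-zero multiplicities $(\ord_v(f),\ord_v(g))$, $v\in\P^1$. Let $C$ be the closure of its image and $\deg(\rho):=[\K(t):\K(C)]$. We write $E_\rho\in\K[x,y]$ for an equation of the cycle $\deg(\rho)[C]$ that is divisible by neither $x$ nor $y$. The main theorem of D'Andrea and Sombra \cite[Thm.~1.1]{DS10}, which also follows from \cite{DFS07,Tev07,ST08}, says that its Newton polygon is
\begin{equation}\label{DS}
\newton(E_\rho)=P(B).
\end{equation}

Let $S(B)\subset P(B)\cap\Z^2$ be the set of exponents that occur in $E_\rho$ for some $\rho$ of type $B$ or, equivalently, for a generic one. Identity \eqref{DS} gives the convex hull of $S(B)$. To describe the set itself, suppose that $B$ is non-degenerate. Let $q=q(B)$ be the largest power of $p$ dividing all of the $\det(b_i,b_j)$, with $q:=1$ if $p=0$. There is a unique lattice $\Lambda\subset\Z^2$ of index $q$ containing all of the $b_i^\perp$, and we set
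$$
A(B):=P(B)\cap(\nu+\Lambda)\qquad\mbox{for any vertex $\nu$ of $P(B)$.}
$$
When $q=1$, this is the set of all lattice points of $P(B)$.

Let $Q$ be a convex lattice polygon, taken up to translation, and suppose that it is non-degenerate, that is, of positive area. The generic rational curve with Newton polygon $Q$ has as type the family $B(Q)$ of primitive inner normals of $Q$, each repeated as many times as the lattice length of its edge. We write $S(Q)$ and $A(Q)$ for the sets attached to this family. The polygon is \emph{smooth} if the two primitive edge vectors at each vertex form a basis of $\Z^2$.

\begin{theorem}\label{support}
Let $Q$ be a non-degenerate convex lattice polygon. Then $S(Q)\subset A(Q)$, and
$$
S(Q)=A(Q)
$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $p=0$ or $p>9^{\area(Q)}$;
\item[(b)] $p$ is arbitrary and $Q$ is smooth;
\item[(c)] $p$ is arbitrary and $Q$ is a Minkowski sum of lattice polygons and segments, in which no two-dimensional summand has more than half the perimeter of $Q$.
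\end{enumerate}
The inclusion, and the equality in case {\rm(a)}, hold for $S(B)$ and $A(B)$ for every balanced family $B$ with $P(B)=Q$.
\end{theorem}

In cases (a) and (b) we have $q=1$, so every lattice point of $Q$ occurs. Case (c) covers the polygons $kQ_0$ with $k\ge2$ and $Q_0$ a lattice polygon, and all centrally symmetric lattice polygons. It also shows that a given toric surface has only finitely many exceptional polarizations, all characteristics taken together.

\begin{corollary}\label{finite}
Fix a finite set of directions. There are only finitely many pairs $(Q,p)$ such that the inner normals of $Q$ lie in these directions and $S(Q)\ne A(Q)$ in characteristic $p$.
\end{corollary}

One could hope that there are no exceptions at all. This fails for every $p>0$.

\begin{example}\label{exception}
Let $d\ge3$ be odd and $\rho(t)=(t(1-t),t^d)$. Its multiplicities $(1,d)$, $(1,0)$, $(-2,-d)$ form the family $B(Q)$ of the triangle $Q$ with vertices $(0,1)$, $(d,0)$, $(0,2)$. Up to a M\"obius transformation, every map of this type is a translate of $\rho$ in $\T^2$. So $S(Q)$ is the support of
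$$
E_\rho=(y-t^d)(y-(1-t)^d)=y^2-y\sum_{j=0}^{(d-1)/2}\frac{d}{d-j}\binom{d-j}{j}(-x)^j+x^d .
$$
For $d=7$ this is $y^2-(1-7x+14x^2-7x^3)y+x^7$. If $p=7$, then $q=7$ and only the three vertices survive, which are exactly the points of $A(Q)$. If $p=2$, then $q=1$ and yet $x^2y$ is missing.

In general, the coefficient of $x^{(d-3)/2}y$ is $\pm d(d^2-1)/24$. For any prime $p$ and any $d\equiv1\pmod{12p}$ it vanishes in $\K$, while $q=1$. Hence $S(Q)\neq A(Q)$ for infinitely many $Q$ in each positive characteristic.
\end{example}

Thus for some polygons the support depends on the prime factors of particular integers. We do not classify these exceptions.

\medskip
Our second result has no exceptions. In the projective space of polynomials supported in $P(B)$, let $M_B$ be the Zariski closure of the set of equations $E_\rho$ with $\rho$ of type $B$. It is an irreducible variety defined over $\F$, and $\T^2$ acts on it by translation. For $B=B(Q)$ it is the variety $M_Q$ of rational curves with Newton polygon $Q$ from \cite{DS10}. Its linear span is $\T^2$-invariant, so it is the coordinate subspace indexed by $S(Q)$. Theorem~1.6 of \cite{DS10} states that $M_Q$ is unirational, and rational when $p=0$. In \cite[\S4]{DS10} it is asked whether it is rational in every characteristic.

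\begin{theorem}\label{rational}
In every characteristic, and for every non-degenerate balanced family $B$ of $s$ vectors, $M_B$ is rational over $\F$, of dimension $s-1$. In particular, $M_Q$ is rational for every non-degenerate convex lattice polygon $Q$. Moreover, the field of $\T^2$-invariant rational functions on $M_Q$ is purely transcendental over $\F$.
\end{theorem}

\medskip
Whether all lattice points occur in the generic equation was also asked in \cite[\S4]{DS10}. There the question is left open for $p=0$, and a counterexample with $p=q=3$ is given. In characteristic zero, the absence of cancellation is by now familiar. Loehr, Warrington and Wilf \cite{LWW04} proved it for three-line circulant determinants, and the dimer model expresses the coefficients of Harnack curves as sums of terms of one sign \cite{KO06,BCT23}. We include case (a) for completeness and prove it by the argument of \cite{LWW04}. The new cases are (b) and (c), where signs are of no use. For these we deform a parametrization by creating a zero and a pole close to each other, and detect the required monomial by a residue.

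The lattice spanned by the edge vectors governs Lang's obstruction to the monodromy of the nodes of rational curves \cite{Lan20}. Purely inseparable toric covers were used by Tyomkin \cite{Tyo13} to construct Severi varieties whose general member is not nodal, and Lemma~\ref{isogeny} below rests on the same idea.

Theorem~\ref{rational} involves quotients of the moduli space $\cM_{0,s}$ of $s$ ordered points on $\P^1$ by products of symmetric groups. These are needed even when $p=0$: the normalization in \cite[\S4]{DS10} meets a generic class of parametrizations in $\ell_1\ell_2\ell_3$ points, where the $\ell_i$ are three edge lengths. Over the complex numbers such quotients are rational by theorems of Katsylo and Bogomolov, which Kim and Pandharipande applied to rational curves in homogeneous spaces; see \cite{Kat84} and \cite[\S4]{KP01}. We replace these theorems by a direct argument valid over any field. We also have to deal with the inseparability of the map $\rho\mapsto E_\rho$.

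\medskip
Section~\ref{specializations} contains two reduction lemmas. In Section~\ref{proof} we prove Theorem~\ref{support} and Corollary~\ref{finite}, and in Section~\ref{variety} we prove Theorem~\ref{rational}.

\section{Specializations of the Implicit Equation}\label{specializations}

Polygons are convex and have their vertices in $\Z^2$. Boundaries and interiors are taken in $\R^2$, so a segment or a point is its own boundary. A segment is \emph{primitive} if its only lattice points are its two endpoints. For $b=(m,n)$ we write $z^b:=(z^m,z^n)$. Monomial automorphisms of $\T^2$ act compatibly on types, polygons and supports, up to translation, and we use them freely to change the basis of $\Z^2$.

Let $B$ be a balanced family with $b_i=(m_i,n_i)$, and set
$$
f_\pm:=\prod_{i=1}^s(t-v_i)^{\max\{\pm m_i,0\}},\qquad
g_\pm:=\prod_{i=1}^s(t-v_i)^{\max\{\pm n_i,0\}} .
$$
After a M\"obius transformation, any map of type $B$ takes the form
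\begin{equation}\label{param}
\rho(t)=(\alpha,\beta)\prod_{i=1}^s(t-v_i)^{b_i}=\Big(\alpha\frac{f_+}{f_-},\beta\frac{g_+}{g_-}\Big)
\end{equation}
with $\alpha,\beta\in\K^\times$ and distinct $v_i\in\K$. It is classical that $E_\rho$ is then the value of the Sylvester resultant
\begin{equation}\label{resultant}
R_B:=\Res_t(f_-x-\alpha f_+,\ g_-y-\beta g_+)\in\F[\alpha,\beta,v_1,\dots,v_s][x,y],
\end{equation}
see \cite[\S4]{DS10}. One of the $v_i$ can also be put at infinity, by omitting its factor and keeping the formal degrees in the resultant. It follows that $S(B)$ is the support of $R_B$ as a polynomial in $x,y$. In particular, $S(B)$ contains the support of every specialization of $R_B$, even one where some of the $v_i$ coincide.

\medskip
We call a non-empty finite set $Z\subset\Z^2$ a \emph{contour} if either it has at most two points, or it is not collinear and lies on the boundary of $\Conv(Z)$. Let $B(Z)$ be the family whose vectors $b^\perp$ join the consecutive points of $Z$ counterclockwise. It is empty if $Z$ is a point, and it is a pair of opposite vectors if $Z$ has two points. For contours $Z_1,\dots,Z_k$, the polygon of $B:=B(Z_1)\cup\dots\cup B(Z_k)$ is a translate of $\sum_i\Conv(Z_i)$. We denote by
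$$
S(Z_1,\dots,Z_k)\subset\Conv(Z_1)+\dots+\Conv(Z_k)
$$
the corresponding translate of $S(B)$.

\begin{lemma}\label{monotone}
Let $Z_i'\subset Z_i$ be contours such that $\sum_i\Conv(Z_i')$ is non-degenerate. Then $S(Z_1',\dots,Z_k')\subset S(Z_1,\dots,Z_k)$.
\end{lemma}

\begin{proof}
We can pass from $Z_i$ to $Z_i'$ through contours by deleting one point at a time. If $\Card(Z_i')\le2<\Card(Z_i)$, we do so by way of a non-collinear triple containing $Z_i'$. So it suffices to treat the deletion of one point $z\in Z_1$. Let $B$ and $B'$ be the total families before and after.

Suppose that $\Card(Z_1)\ge3$. Then $B'$ is obtained by replacing the two vectors $b_1,b_2$ adjacent to $z$ by their sum. They do not point in opposite directions, so we can choose the basis so that both lie in $\N^2$. Setting $v_1=v_2$ then turns $R_B$ into $R_{B'}$. The predecessor of $z$ has abscissa at most that of $z$, and its successor has ordinate at most that of $z$. Hence deleting $z$ does not change the minimum of either coordinate on $Z_1$, and $S(B)$ and $S(B')$ are translated by the same vector. This proves the inclusion.

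Suppose that $\Card(Z_1)=2$. We may assume that $Z_1=\{(0,0),(c,0)\}$ with $c>0$, so that $B(Z_1)$ consists of $(0,\pm c)$. Setting the two corresponding parameters equal to $w$ turns $R_B$ into
$$
\pm\big(f_-(w)x-\alpha f_+(w)\big)^cR_{B'} .
$$
As $B'$ is non-degenerate, both $f_+$ and $f_-$ have roots. Taking for $w$ a root of one or the other, we get non-zero multiples of $x^cR_{B'}$ and of $R_{B'}$. This covers both choices of $z$.
\end{proof}

The second lemma reduces both theorems to the case $q=1$.

\begin{lemma}\label{isogeny}
Let $B$ be non-degenerate. There are a non-degenerate balanced family $B'=(b_1',\dots,b_s')$ with $q(B')=1$ and an affine bijection $\psi$ of $\R^2$, whose linear part takes each $(b_i')^\perp$ to $b_i^\perp$, such that
$$
A(B)=\psi\big(P(B')\cap\Z^2\big),\qquad S(B)=\psi(S(B')).
$$
Moreover, there is an isomorphism $M_{B'}\to M_B$ over $\F$ which takes $\T^2$-orbits onto $\T^2$-orbits. If $b_i$ is primitive, so is $b_i'$.
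\end{lemma}

\begin{proof}
We may assume $q>1$. Choose an integer matrix $\Phi$ of determinant $q$ whose columns $c_1,c_2$ span the lattice of index $q$ containing the $b_i$. Set $b_i':=\Phi^{-1}b_i$. Then $q(B')=1$, and the last assertion is clear.

The isogeny $\varphi(z_1,z_2):=z_1^{c_1}z_2^{c_2}$ of $\T^2$ is purely inseparable of degree $q$. It is bijective on points, so by \eqref{param} the rule $\rho'\mapsto\rho:=\varphi\circ\rho'$ is a bijection from maps of type $B'$ to maps of type $B$. Also $\varphi^*\varphi_*$ is multiplication by $q$ on divisors, so $E_\rho\circ\varphi=E_{\rho'}^{\,q}$ up to a unit. Thus, up to a common scalar, the coefficient of $E_\rho$ at $\psi(\mu)$ is the $q$-th power of the coefficient of $E_{\rho'}$ at $\mu$, and the other coefficients vanish. Here $\psi$ is the affine map with linear part $q\,{}^t\Phi^{-1}$ that takes $P(B')$ to $P(B)$. This linear part sends $b^\perp$ to $(\Phi b)^\perp$ for every $b$, so it maps $\Z^2$ onto $\Lambda$. The two identities follow.

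It also follows that $M_B$ is the image of $M_{B'}$ under the map raising each coordinate to the power $q$, followed by the coordinate embedding given by $\psi$. Since $M_{B'}$ is defined over $\F$, the first map takes it onto itself. So the coordinate embedding alone is an isomorphism from $M_{B'}$ to $M_B$. It respects orbits, because the two actions differ by a surjective endomorphism of $\T^2$.
\end{proof}

\section{Proof of Theorem \ref{support}}\label{proof}

The inclusion $S(B)\subset A(B)$ follows from Lemma~\ref{isogeny}. For the reverse inclusion we cover the polygon by triangles in case (a), and by parallelograms in cases (b) and (c). The lemma for triangles extends \cite[Thms.~1 and~2]{LWW04}, by the same count of permutations.

\begin{lemma}\label{triangle}
Let $B=(b_1,b_2,b_3)$ be a non-degenerate balanced family, and set $d:=|\det(b_1,b_2)|=2\area(P(B))$. If $p=0$ or $p>3^d$, then $S(B)=P(B)\cap\Z^2$.
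\end{lemma}

\begin{proof}
The isogeny $\varphi(z_1,z_2):=z_1^{b_1}z_2^{b_2}$ identifies the exponents in $x,y$ with a lattice $\Gamma\subset\Z^2$ of index $d$. The map $\rho(t):=\varphi(t,-1-t)$ has type $B$. Up to a unit, $E_\rho$ is the determinant of multiplication by $1+z_1+z_2$ on the free $\K[\Gamma]$-module $\K[\Z^2]$.

Let $e_1,e_2$ be the standard basis of $\Z^2$. In a monomial basis, the determinant is a sum over the maps $\varepsilon:\Z^2/\Gamma\to\{0,e_1,e_2\}$ such that $\gamma\mapsto\gamma+\varepsilon(\gamma)$ is a permutation. The term of $\varepsilon$ is the sign of this permutation times $z_1^az_2^b$, where $(a,b)=\sum_\gamma\varepsilon(\gamma)$. This exponent lies in $\Gamma$ and in the triangle $a,b\ge0$, $a+b\le d$, whose vertices belong to $\Gamma$. There are at most $3^d$ terms. So it suffices to show that each point $(a,b)\in\Gamma$ of this triangle occurs, and always with the same sign.

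The non-zero steps of $\varepsilon$ form disjoint simple closed curves on the torus $\R^2/\Gamma$, whose homology classes are non-zero elements of $\Gamma\cap\N^2$. Such curves all have the same primitive class. Hence their number $c$ is determined by $(a,b)$, and so is the sign $(-1)^{a+b-c}$.

For existence, consider the homomorphism $\theta:\Z^2/\Gamma\to\Z/d\Z$ given by $(i,j)\mapsto bi-aj$, with values represented in $[0,d)$. Let $\varepsilon(\gamma)$ be $e_1$, $e_2$ or $0$ according to whether $\theta(\gamma)$ lies in $[0,a)$, $[a,a+b)$ or $[a+b,d)$. Then $\theta(\gamma+\varepsilon(\gamma))$ lies in $[b,a+b)$, $[0,b)$ or $[a+b,d)$ respectively, so we get a permutation. The values of $\theta$ are the multiples of $h:=\gcd(a,b,d)$, each taken $h$ times. Hence $e_1$ is used $a$ times and $e_2$ is used $b$ times.
\end{proof}

The next lemma is the main step in positive characteristic. Note that the area of the parallelogram is allowed to be a multiple of $p$. When $p=0$, ``divisible by $p$'' means zero.

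\begin{lemma}\label{parallelogram}
Let $\sigma,\tau$ be non-parallel primitive segments and $T$ the set of endpoints of $\tau$. Let $Z$ be a contour such that $\Conv(Z)$ equals $\sigma$ or has $\sigma$ as an edge. Suppose that for some $z,z'\in Z$, the determinant of $z-z'$ and the vector of $\tau$ is not divisible by $p$. Then $S(Z,T)$ contains every interior lattice point $\mu$ of $\sigma+\tau$.
\end{lemma}

\begin{proof}
Write $B(Z)=(b_1,\dots,b_s)$. We choose coordinates so that $T=\{(0,0),(1,0)\}$, $\Conv(Z)=P(B(Z))$, and $\sigma$ has inner normal $b_1=(m,n)$ with $m>0$. Then $\gcd(m,n)=1$, and some $m_j$ is not divisible by $p$. The point $\mu$ is the leftmost lattice point in its row of $\Conv(Z)+\tau$.

Let $(f,g)$ be the map \eqref{param} of type $B(Z)$ with $\alpha=\beta=1$, $v_1=0$ and generic $v_2,\dots,v_s$, and let $R_0$ be its resultant \eqref{resultant}. The form $df/f=\sum_jm_j\,dt/(t-v_j)$ has a simple pole at $0$ if $m$ is not divisible by $p$. Otherwise it is regular and non-zero at $0$, by genericity. Thus $f$ is separable and
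\begin{equation}\label{e}
e:=1+\ord_0(df/f)\in\{0,1\}.
\end{equation}

We now add to $g$ a pole at $w$ and a zero at $w-\eta$, for indeterminates $w,\eta$. The polynomial
$$
R(\eta):=\Res_t\big(f_-x-f_+,\ (t-w)g_-y-(t-w+\eta)g_+\big)
$$
is supported in $S(Z,T)$, and hence so is its derivative $R'(0)$. Let $\Nm$ and $\Tr$ be the norm and trace of the extension $\K(t)/\K(x)$ given by $x=f(t)$, with $y,w,\eta$ treated as constants. By the product formula for resultants,
$$
R(\eta)=\pm\big(f_-(w)x-f_+(w)\big)\,R_0\,\Nm\Big(1-\frac{\eta\, g}{(y-g)(t-w)}\Big).
$$
Therefore $R'(0)=\mp(f_-(w)x-f_+(w))H$, where
$$
H:=R_0\,\Tr\Big(\frac{g}{(y-g)(t-w)}\Big).
$$
This identity shows that $H\in\K(w)[[x]][y]$. As $R'(0)$ has no exponent to the left of $\mu$ in its row, its coefficient at $\mu$ is $\pm f_+(w)$ times the coefficient $H_\mu$ of $H$. So we must prove that $H_\mu\ne0$.

Over $\K((x))$, the extension splits into the fields $\K((t-v_j))$ with $m_j>0$. Let $\Tr_j$ be the trace of the $j$-th one and $\chi_j(y)$ the characteristic polynomial of $g$ in it. Write $R_0=\chi_jU_j$ with $U_j\in\K((x))[y]$, and set
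$$
G_j:=g\,\frac{\chi_j(y)}{y-g}\in\K((t-v_j))[y].
$$
Expanding $1/(t-w)$ in powers of $t-v_j$, we obtain a finite sum
$$
H_\mu=-\sum_{j:\,m_j>0}\ \sum_{k\ge0}\frac{c_{j,k}}{(w-v_j)^{k+1}},
$$
where $c_{j,k}\in\K$ is the coefficient at $\mu$ of $U_j\Tr_j((t-v_j)^kG_j)$. By the uniqueness of partial fractions, it suffices to find $k\ge0$ with $c_{1,k}\ne0$.

Give $x$ weight $m$ and $y$ weight $n$, and write $\chi_1=y^m+\kappa_1y^{m-1}+\dots+\kappa_m$. For the $t$-adic valuation, $x$ has order $m$ and all roots of $\chi_1$ have order $n$. So $\kappa_l$ has order at least $ln$, with equality for $l=m$. The inequality is strict for $0<l<m$, because then $m$ does not divide $ln$. Hence the part of lowest weight of $\chi_1$ is $y^m+cx^n$ with $c\ne0$. The part of lowest weight of $R_0$ has Newton polygon $\sigma$, which is primitive. So the part of lowest weight of $U_1$ is a single term, say with exponent $\nu$, and $\sigma=\nu+[(0,m),(n,0)]$. Consequently
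$$
\mu=\nu+(a,m-i)\qquad\mbox{with}\quad 0<i<m,\quad 0<am-in<m .
$$
We take $k:=am-in-e$, which is non-negative by \eqref{e}.

We have $G_1=\sum_{l=1}^m\gamma_ly^{m-l}$, where $\gamma_l=g^l+\kappa_1g^{l-1}+\dots+\kappa_{l-1}g$ has order exactly $ln$. Residues are compatible with separable traces: $\res_{x=0}\Tr_1(h)\,dx=\res_{t=0}h\,df$ for all $h\in\K((t))$, see \cite[Ch.~II]{Ser88}. Hence the coefficient of $x^by^{m-l}$ in $\Tr_1(t^kG_1)$ is
$$
\res_{t=0}\Big(t^k\gamma_lf^{-b}\,\frac{df}{f}\Big).
$$
This form has order $(am-in)-(bm-ln)-1$. So the coefficient is zero if $x^by^{m-l}$ has smaller weight than $x^ay^{m-i}$, and it is non-zero for $(b,l)=(a,i)$. Thus $x^ay^{m-i}$ occurs in the part of lowest weight of $\Tr_1(t^kG_1)$. Multiplying by $U_1$ gives $c_{1,k}\ne0$.
\end{proof}

We deduce a lower bound for the support which holds for every polygon and in every characteristic.

\begin{proposition}\label{boundaries}
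Let $Q=Q_1+\dots+Q_k$ be non-degenerate, where the $Q_i$ are lattice polygons, segments or points. Then
$$
A(Q)\cap(\partial Q_1+\dots+\partial Q_k)\subset S(Q).
$$
\end{proposition}

\begin{proof}
The primitive edge vectors of the $Q_i$ are among those of $Q$, so by Lemma~\ref{isogeny} we may assume $q=1$. We may also split the segments among the $Q_i$ into primitive ones. Then each $Z_i:=\partial Q_i\cap\Z^2$ is a contour and $S(Q)=S(Z_1,\dots,Z_k)$. By Lemma~\ref{monotone}, it suffices to find a given point in the support attached to suitable subsets $Z_i'\subset Z_i$.

Write the given lattice point as $\mu=\sum_iz_i$ with $z_i\in\partial Q_i$, and with as few of the $z_i$ outside $\Z^2$ as possible. Each such $z_i$ lies inside a primitive segment $\sigma_i\subset\partial Q_i$. The directions of these segments are linearly independent: otherwise we could slide the points, keeping their sum fixed, until one of them reached an endpoint. As $\mu\in\Z^2$, the number of these points is therefore $0$ or $2$.

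Suppose that it is $0$. If some $Q_i$ is two-dimensional, let $Z_i'$ be a non-collinear triple containing $z_i$. Otherwise choose two non-parallel segments among the summands and keep their endpoints. For all other indices set $Z_j':=\{z_j\}$. Then $\mu$ is a vertex of the resulting triangle or parallelogram, so it lies in the support by \eqref{DS}.

Suppose that it is $2$, with indices $1$ and $2$. Then $\mu$ is interior to $\sigma_1+\sigma_2+z_3+\dots+z_k$. Let $Z_1',Z_2'$ be the sets of endpoints of $\sigma_1,\sigma_2$, and $Z_j':=\{z_j\}$ for $j\ge3$. If the area of $\sigma_1+\sigma_2$ is not divisible by $p$, then Lemma~\ref{parallelogram} applies directly.

Otherwise, the vectors of $\sigma_1$ and $\sigma_2$ span the same line $\lambda$ in $(\Z/p\Z)^2$. Since $q=1$, some $Z_i$ is not contained, modulo $p$, in a translate of $\lambda$. So there is $z\in Z_i$ such that $z-z'\notin\lambda$ modulo $p$ for $z'\in Z_i'$, and we add $z$ to $Z_i'$. If $i=1$, then $Z_1'$ becomes the vertex set of a triangle with edge $\sigma_1$, and Lemma~\ref{parallelogram} applies with $\tau=\sigma_2$. The case $i=2$ is symmetric. If $i\ge3$, let $Z$ be the vertex set of the parallelogram $\sigma_1+[z_i,z]$. Then $B(Z)=B(Z_1')\cup B(Z_i')$, and the lemma applies to $Z$ with $\sigma=\sigma_1+z_i$ and $\tau=\sigma_2$.
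\end{proof}

This bound can only miss a point when one summand is larger than all the others together.

\begin{lemma}\label{dominant}
Let $\mu$ be a point of $Q_1+\dots+Q_k$ which is not in $\partial Q_1+\dots+\partial Q_k$. Then for some $i$, the set $\mu-\sum_{j\ne i}Q_j$ is contained in the interior of $Q_i$.
\end{lemma}

\begin{proof}
Write $\mu=\sum_jz_j$ with $z_j\in Q_j$. If two of these points are interior, we move them by opposite vectors until one reaches the boundary. So we may assume that exactly one, say $z_i$, is interior. The connected set $\mu-\sum_{j\ne i}\partial Q_j$ contains $z_i$ and does not meet $\partial Q_i$. Hence it lies in the interior of $Q_i$, and so does its convex hull.
\end{proof}

It remains to decompose smooth polygons. The \emph{height} of a vector is its second coordinate, and that of a polygon is the length of its projection to the vertical axis.

\begin{lemma}\label{smooth}
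Let $Q$ be a smooth polygon of height $h_0$ with two horizontal edges. For each integer $0\le h\le h_0$ there is a decomposition $Q=Q_1+Q_2$ into possibly degenerate lattice polygons, with $Q_1$ of height $h$.
\end{lemma}

\begin{proof}
Call a finite family $W$ of lattice vectors of positive height a \emph{chain} if its distinct members can be ordered as $u_1,\dots,u_n$, with $\det(u_i,u_{i+1})=1$ and with $u_1,u_n$ of height $1$. Set $\Pi(W):=\sum_{u\in W}[0,u]$. We claim that every lattice point of $\Pi(W)$ is the sum of a subfamily of $W$, and that these sums attain every integer height from $0$ to the height of $\Pi(W)$.

We use induction on the size of $W$. If the members of $W$ are distinct and all of height $1$, their abscissas are consecutive integers. The sums of a fixed number of them then fill an interval of integers, which gives the claim.

Otherwise we select $u\in W$ as follows. If $W$ has a repeated member, let $u$ be that vector and set $\Pi_0:=[0,u]$. If not, let $u=u_i$ have maximal height. This height exceeds $1$, so $1<i<n$, and it is coprime to the heights of $u_{i\pm1}$, which are therefore smaller. The vector $u_{i-1}+u_{i+1}$ is a positive integer multiple of $u_i$, so it equals $u_i$. We then set $\Pi_0:=[0,u_{i-1}]+[0,u_{i+1}]$.

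In both cases, removing one copy of $u$ leaves a chain $W'$. We have $\Pi(W')=\Pi_0+\Pi_1$ for a possibly degenerate lattice polygon $\Pi_1$. Moreover $[0,u]\subset\Pi_0$, and $|\det(u,\cdot)|\le1$ on $\Pi_0$.

Let $z$ be a lattice point of $\Pi(W)$, and let $J$ be the intersection of $\Pi(W')$ with the line $z+\R u$. The interval $J$ meets $[z-u,z]$. If the line meets $\Pi_1$, then $J$ contains a translate of $[0,u]$. If not, it is a supporting line of $\Pi(W')$ and $J$ contains a vertex. Either way $J$ contains a lattice point. Since $u$ is primitive, $J$ contains $z$ or $z-u$, and by induction $z$ is the sum of a subfamily of $W$. The assertion on heights also follows by induction, since the height of $u$ is at most that of $\Pi(W')$. The claim is proved.

The primitive segments of the left side of $Q$, oriented upwards, form a chain $W$, with sum $(X_0,h_0)$ say. Set $\lambda:=h/h_0$. The row of $\Pi(W)$ at height $h$ contains $(\lambda X_0,h)$ and some lattice point. So by the claim, some subfamily has sum $(X,h)$ with $|X-\lambda X_0|<1$. In the same way, the right side has sum $(X_0',h_0)$ and a subfamily with sum $(X',h)$, where $|X'-\lambda X_0'|<1$.

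Let $\ell_0,\ell_1\ge1$ be the lengths of the bottom and top edges, so that $X_0'-X_0=\ell_1-\ell_0$. We have $1-\ell_0\le\lambda(\ell_1-\ell_0)\le\ell_1-1$, and $X'-X$ is an integer at distance less than $2$ from the middle term. Hence $X'-X=k_1-k_0$ for some integers $0\le k_j\le\ell_j$. The two subfamilies, together with $k_0$ unit segments of the bottom edge and $k_1$ of the top edge, give a balanced subfamily of $B(Q)$. This subfamily and its complement define $Q_1$ and $Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
(a) Write $B=B(Z)$ for a contour $Z$ with convex hull $Q$. The non-degenerate triangles with vertices in $Z$ cover $Q$, so Lemmas~\ref{monotone} and~\ref{triangle} give $S(B)=Q\cap\Z^2$.

(c) The perimeter is additive under Minkowski sums, when that of a segment is counted as twice its length. A compact convex set in the interior of $Q_i$ has smaller perimeter than $Q_i$. So the conclusion of Lemma~\ref{dominant} would give a two-dimensional summand with more than half the perimeter of $Q$. Hence $Q=\sum_i\partial Q_i$, and Proposition~\ref{boundaries} applies.

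(b) A smooth complete toric surface is either $\P^2$ or an iterated toric blow-up of a Hirzebruch surface \cite[\S2.5]{Ful93}. In the first case $Q$ is a multiple of a unimodular triangle. Then either its lattice points are its vertices, or (c) applies. In the second case $Q$ has two parallel edges, which we make horizontal. By Lemma~\ref{smooth} we have $Q=Q_1+Q_2$, with heights differing by at most $1$. If $\mu\in\Z^2$ and $\mu-Q_j$ lay in the interior of $Q_i$, these heights would differ by at least $2$. By Lemma~\ref{dominant}, every lattice point of $Q$ lies in $\partial Q_1+\partial Q_2$, and Proposition~\ref{boundaries} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
Let $u_1,\dots,u_r$ be the primitive lattice vectors in the given directions. The polygons in question, including the degenerate ones, correspond to the solutions $\ell\in\N^r$ of $\sum_j\ell_ju_j=0$, and addition corresponds to Minkowski sum. By Gordan's lemma this monoid is finitely generated. If $c$ is the largest perimeter of a generator, then every $Q$ of perimeter at least $2c$ satisfies (c). Finitely many polygons remain, and for each of them (a) leaves finitely many $p$.
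\end{proof}

\section{The Variety of Rational Curves with Given Multiplicities}\label{variety}

In this section we compute the function field of $M_B$ and then show that it is purely transcendental. By Lemma~\ref{isogeny} we may and do assume that $q(B)=1$.

Let $q_i$ be the largest power of $p$ dividing the vector $b_i$, with $q_i:=1$ if $p=0$, and set $I:=\{i:q_i=1\}$. The images in $\K^2$ of the $b_i$ with $i\in I$ span $\K^2$ and have sum zero. So $I$ has at least three elements, and we suppose that $1,2,3\in I$. For $\rho=(f,g)$ as in \eqref{param}, consider the $\K^2$-valued form
$$
\omega:=\Big(\frac{df}{f},\frac{dg}{g}\Big)=\sum_{i\in I}\frac{b_i\,dt}{t-v_i}.
$$

\begin{lemma}\label{generic}
For generic $v=(v_1,\dots,v_s)$:
\begin{enumerate}
\item $\omega$ has no zero on $\P^1$;
\item for $i\notin I$, the form $\det(\omega,b_i/q_i)$ does not vanish at $v_i$;
\item $\rho$ is birational onto its image.
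\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $t\in\A^1$, the equation $\omega(t)=0$ imposes two independent linear conditions on the coordinates $1/(t-v_i)$. So the pairs $(t,v)$ satisfying it form a set of dimension at most $s-1$, which does not dominate the space of the $v$'s. At infinity, $\omega$ vanishes only if $\sum_iv_ib_i=0$.

(2) This form has a non-zero residue, and it does not depend on $v_i$.

(3) For fixed $t\ne t'$, use the coordinates $y_i:=(t-v_i)/(t'-v_i)$. The equation $\rho(t)=\rho(t')$ reads $\prod_iy_i^{b_i}=(1,1)$, which has codimension $2$. So the triples $(t,t',v)$ satisfying it form a set of dimension at most $s$, whose fiber over a generic $v$ is finite. Thus $\rho$ is generically injective. It is separable because $\omega\ne0$.
\end{proof}

These properties are invariant under M\"obius transformations. We now normalize $(v_1,v_2,v_3)=(\infty,0,1)$, omitting the first factor in \eqref{param}. Then
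$$
Y:=\T^2\times\cM_{0,s},\qquad \F(Y)=\F(\alpha,\beta,v_4,\dots,v_s),
$$
parameterizes the maps of type $B$ with labelled zeros and poles, modulo M\"obius transformations. The resultant gives a dominant morphism $\Xi:Y\to M_B$ over $\F$.

Group the indices into \emph{blocks} according to the value of $b_i$. There are $r\ge3$ blocks, say of sizes $\ell_1,\dots,\ell_r$. The product of symmetric groups $\Sigma:=\fS_{\ell_1}\times\dots\times\fS_{\ell_r}$ acts on $Y$ by relabelling. This action commutes with translations and preserves $\Xi$. Recall that $\fS_s$ acts faithfully on $\cM_{0,s}$ for $s\ge5$, and with kernel the Klein four-group for $s=4$; in any characteristic this is seen on the boundary divisors of $\overline{\cM}_{0,s}$. Since $r\ge3$, the group $\Sigma$ acts faithfully on $\cM_{0,s}$ in all cases.

Consider the subfield
\begin{equation}\label{L}
\L:=\F(v_4^{q_4},\dots,v_s^{q_s})\subset\F(\cM_{0,s}).
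\end{equation}
Normalizing three other points with indices in $I$ changes the coordinate by a M\"obius transformation defined over $\F(v_i:i\in I,\ i\ge4)$. So $\L$ does not depend on this choice, and it is stable under $\Sigma$. The action on $\L$ is faithful, since $\F(\cM_{0,s})/\L$ is purely inseparable.

\begin{proposition}\label{field}
The variety $M_B$ has dimension $s-1$, and there are $c,c'\in\L^\times$ such that $\F(M_B)=\L^\Sigma(c\alpha,c'\beta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{generic}(3), the equation $E_\rho$ is irreducible at a generic point of $Y$. Any map with the same equation is birational onto the same curve, so it differs from $\rho$ by a M\"obius transformation. Hence a generic fiber of $\Xi$ is a free $\Sigma$-orbit. So $\dim(M_B)=s-1$, and $\F(Y)/\F(M_B)$ has separable degree $\Card(\Sigma)$.

With $w_i:=v_i^{q_i}$ we have
$$
\rho(t)=(\alpha,\beta)\prod_{i\ge2}(t^{q_i}-w_i)^{b_i/q_i},
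$$
so $E_\rho$ is a polynomial in $\alpha,\beta,w_4,\dots,w_s$, and $\F(M_B)\subset\L(\alpha,\beta)$. We show that this extension is separable, by checking that the map $(\alpha,\beta,w_4,\dots,w_s)\mapsto[E_\rho]$ has injective differential at a generic point.

A tangent vector $(\dot\alpha,\dot\beta,\dot w_4,\dots,\dot w_s)$ deforms $\rho$ over $\K[\varepsilon]/(\varepsilon^2)$ into $\rho_\varepsilon=\rho\cdot((1,1)+\varepsilon\theta)$, where
$$
\theta=\Big(\frac{\dot\alpha}{\alpha},\frac{\dot\beta}{\beta}\Big)-\sum_{i\ge4}\frac{\dot w_i}{(t-v_i)^{q_i}}\,\frac{b_i}{q_i}.
$$
Suppose that this vector lies in the kernel. The deformed resultant vanishes on $\rho_\varepsilon$ and is a unit multiple of $E_\rho$, so $E_\rho(\rho_\varepsilon)=0$. Hence $\theta$ is annihilated by the covector $(x\,\partial_xE_\rho,\,y\,\partial_yE_\rho)\circ\rho$. This covector also annihilates $\omega$, and it is non-zero because $E_\rho$ is irreducible. Therefore $\theta=\omega(\xi)$ for a rational vector field $\xi$ on $\P^1$.

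In particular $\det(\omega,\theta)=0$. Looking at the pole at $v_i$ and using Lemma~\ref{generic}(2), we get $\dot w_i=0$ for $i\notin I$. So $\theta$ has at most simple poles, located among the $v_i$ with $i\in I$, $i\ge4$. The form $\omega$ has a simple pole at every $v_i$ with $i\in I$, and it has no zeros. Thus $\xi$ is regular on $\P^1$ and vanishes at $v_1,v_2,v_3$. This forces $\xi=0$, so $\theta=0$ and the tangent vector is zero.

It follows that $\L(\alpha,\beta)$ is the separable closure of $\F(M_B)$ in $\F(Y)$. It is therefore stable under $\Sigma$ and has degree $\Card(\Sigma)$ over $\F(M_B)$, whence $\F(M_B)=\L(\alpha,\beta)^\Sigma$. For $\pi\in\Sigma$, the quotient $\pi(\alpha)/\alpha$ is invariant under translations, so it lies in $\L^\times$. These quotients form a cocycle, and by Hilbert's Theorem~90 there is $c\in\L^\times$ such that $c\alpha$ is invariant. The same holds for $\beta$.
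\end{proof}

For the next two lemmas we allow any partition of $s\ge3$ indices into blocks, with the corresponding group $\Sigma$. We also allow any powers $q_i$ of $p$ that are constant on blocks, with at least three of them equal to $1$; when $p=0$ they all equal $1$. The field $\L$ is defined as in \eqref{L}.

\begin{lemma}\label{pair}
Suppose that two indices with $q_i=1$ form either one block or two blocks. Then $\L^\Sigma$ is purely transcendental over $\F$.
\end{lemma}

\begin{proof}
Put these two points at $0$ and $\infty$. The other points $v_i$ are then defined up to a common scalar, and one of them has $q_i=1$. So $\L$ is the field of homogeneous rational functions of degree zero in the variables $w_i=v_i^{q_i}$, where $w_i$ has degree $q_i$.

Let $e_{j,k}$ be the $k$-th elementary symmetric function of the $w_i$ in the $j$-th of the other blocks. The invariants of $\L$ under the permutations of these blocks are the rational functions of degree zero in the $e_{j,k}$, $1\le k\le\ell_j$. They form the fraction field of $\F[\Gamma]$, where $\Gamma$ is the lattice of Laurent monomials of degree zero in the $e_{j,k}$. This settles the case of two blocks.

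In the case of one block, we must still take invariants under the exchange of $0$ and $\infty$. It acts by $v_i\mapsto1/v_i$, hence by $e_{j,k}\mapsto e_{j,\ell_j-k}/e_{j,\ell_j}$, and so it preserves $\Gamma$. A lattice with an involution is a direct sum of trivial, sign and regular representations. Thus $\Gamma$ has a basis consisting of fixed elements, of elements $y\mapsto1/y$, and of exchanged pairs $y,y'$. Replace each element of the second kind by $1/(1+y)$, and each pair by $y+y'$ and $y/(y+y')$. We obtain independent generators, some of them fixed and the others, say $u_1,\dots,u_n$, transformed by $u_i\mapsto1-u_i$. If $n=0$ we are done. Otherwise the fixed generators, together with the invariants
$$
u_1(1-u_1)\qquad\mbox{and}\qquad\frac{u_i-u_1}{2u_1-1}\quad(2\le i\le n),
$$
generate a subfield of index at most $2$, in every characteristic. So they generate the field of invariants, and their number is its transcendence degree.
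\end{proof}

\begin{lemma}\label{conic}
Suppose that $\Sigma$ acts faithfully on $\L$, and let $\ell\ge1$ be a multiple of $\gcd(2,\ell_1,\dots,\ell_r)$. Add a new block of $\ell$ points $z_1,\dots,z_\ell$ with $q_i=1$. Then the new field of invariants is a purely transcendental extension of $\L^\Sigma$ in $\ell$ variables. In particular, $\L^\Sigma$ becomes purely transcendental over $\F$ after adjoining two variables.
\end{lemma}

\begin{proof}
The group $\Sigma$ acts on the coordinate $z$ of an additional point by M\"obius transformations with coefficients in $\L$. By Galois descent, $\L(z)^\Sigma$ is the function field of a smooth conic $X$ over $\L^\Sigma$, and $\L(z_1,\dots,z_\ell)^{\Sigma\times\fS_\ell}$ is the function field of $\Sym^\ell X$.

The conic has a divisor of degree $2$, namely the anticanonical one. The $j$-th block gives a $\Sigma$-invariant divisor on $\P^1_\L$, hence a divisor on $X$, of degree $\ell_jq_i$ for $i$ in that block. We only use the case where $\ell$ is even or all of the $q_i$ equal $1$, and the first assertion is to be read under this assumption. Then $X$ has a divisor of degree $\ell$. As $X$ has genus zero, $\Sym^\ell X$ is the complete linear system of this divisor, which is $\P^\ell$ over $\L^\Sigma$.

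The last assertion follows from the case $\ell=2$ and Lemma~\ref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
By Proposition~\ref{field}, $M_B$ has dimension $s-1$, and its function field is obtained from $\L^\Sigma$ by adjoining two variables. By the last assertion of Lemma~\ref{conic}, this field is purely transcendental over $\F$.

Now let $B=B(Q)$. All of the $q_i$ equal $1$, and by Proposition~\ref{field} the field of $\T^2$-invariant functions is $\F(\cM_{0,s})^\Sigma$. If some block has size $2$, or two blocks have size $1$, then Lemma~\ref{pair} applies.

Otherwise, at least two of the $r\ge3$ blocks have size at least $3$. Remove one block of size $\ell\ge3$, choosing $\ell$ even if possible. If $\ell$ is odd, then all blocks have odd size. So in any case $\ell$ is a multiple of the greatest common divisor of $2$ and the remaining sizes. The remaining blocks contain $s'\ge4$ indices, and $s'=4$ only when their sizes are $3$ and $1$. Hence the remaining group $\Sigma'$ acts faithfully on $\cM_{0,s'}$. By Lemma~\ref{conic}, the field $\F(\cM_{0,s})^\Sigma$ is obtained from $\F(\cM_{0,s'})^{\Sigma'}$ by adjoining $\ell\ge2$ variables. By the same lemma, it is purely transcendental over $\F$.
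\end{proof}

\end{document}
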